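\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\head}{\mathit{head}}
\newcommand{\tail}{\mathit{tail}}
\newcommand{\rev}{\mathit{rev}}
\newcommand{\term}[1]{\emph{\textbf{#1}}}

\title{How to Morph Torus Graphs by Tightening Springs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chambers, Erickson, Lin, and Parsa: any two isotopic essentially 3-connected geodesic embeddings of an $n$-vertex graph on the flat torus are joined by a morph with $O(n)$ parallel linear steps, which can be computed in $O(n^{1+\omega/2})$ time. The original proof collapses edges, which requires a case analysis of 6-regular triangulations and a perturbation argument to undo the collapses. Our proof collapses nothing. We view each input as an equilibrium of asymmetric springs and add one large constant to the weight of each edge in turn. The result is so close to the Tutte embedding that one horizontal step and one vertical step reach it exactly. The whole morph has at most $6n+5$ steps. This answers a question of Erickson and Lin.
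\end{abstract}

\section{Introduction}

A morph deforms one drawing of a graph into another while its edges stay straight and never cross. The easiest morphs to store and replay consist of a few \emph{parallel linear} steps, in each of which the vertices slide at constant speeds along parallel lines. Chambers, Erickson, Lin, and Parsa~\cite{CELP} proved that $O(n)$ such steps suffice between isotopic essentially 3-connected embeddings on the flat torus, and that the steps can be found in $O(n^{1+\omega/2})$ time, where $\omega$ is the exponent of matrix multiplication.

In this paper we prove the same theorem with an algorithm that is a single loop over the edges. Its analysis rests on one inequality for spring systems.

\subsection{Prior Results (and What They Leave Open)}

Planar morphs are usually built in one of two ways. Cairns~\cite{Cairns} collapses an edge and recurses; Alamdari et al.~\cite{Alamdari} refined his method to use $O(n)$ parallel linear steps. Floater and Gotsman~\cite{FG} instead write each vertex as a weighted average of its neighbors and interpolate the weights.

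Chambers et al.\ follow Cairns. A torus graph need not have a vertex of degree less than six, so they must first show that a collapsible edge exists, by classifying the hexagonal links in a hypothetical counterexample. They also need a second kind of collapse for equilibrium embeddings, a base case for triangulations with loops, and an adaptation of the perturbation method of Alamdari et al.\ to separate the collapsed vertices. To our knowledge, theirs is the only previous proof of the full theorem.

Erickson and Lin~\cite{EL} carried the method of Floater and Gotsman to the torus. Asymmetric weights on a torus graph usually have no equilibrium, but Erickson and Lin rescale the weights of each input into a convex family of \emph{morphable} weights, which always have one. Luo, Wu, and Zhu~\cite{LWZ} independently used asymmetric weights to prove that morphs between torus triangulations exist, and Luo and Luo~\cite{LL} recently used them to morph graphs on hyperbolic surfaces. These morphs avoid collapses, but they come with no bound on the number of linear steps.

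In the plane, Erickson and Lin do obtain $O(n)$ parallel linear steps, by switching one edge at a time from its initial weights to its final weights. They ask whether piecewise-linear morphs of low complexity can be computed without collapses on the torus as well. There is a real obstacle. To keep weights morphable while changing a single edge, one must change its two directions by the same amount. The difference between the two directions is then invariant, so the final weights are generally out of reach.

\subsection{Outline of Our Results}

Our new observation is that this difference need not be removed; it only has to become negligible. After we add a large constant to every edge, the weights are nearly uniform, so their equilibrium is close to the Tutte embedding. Any drawing that is close enough can be finished in two steps, one for each coordinate.

The other ideas are borrowed. Morphable weights and the rescaling in Lemma~\ref{L:start} are due to Erickson and Lin~\cite{EL}. Chambers et al.~\cite{CELP} noticed that changing one symmetric edge weight moves all vertices in parallel, and Erickson and Lin extended this to asymmetric weights in the plane. Using the Tutte embedding as a meeting point for differently triangulated inputs is also from~\cite{CELP}. The two lemmas of Section~\ref{S:triangles} are known and are credited there. We prove all of these ingredients in the form we need.

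Section~\ref{S:background} fixes definitions and states two standard tools. Section~\ref{S:overview} gives the algorithm. Sections~\ref{S:springs} and~\ref{S:triangles} contain the supporting lemmas, and Section~\ref{S:tighten} proves the main result, Theorem~\ref{T:main}.

\section{Background and Definitions}
\label{S:background}

\subsection{Embeddings and Morphs}

The \term{flat torus} is $\Torus=\R^2/\Z^2$, and a \term{geodesic} is the image in $\Torus$ of a line segment. Throughout, $G$ is a graph with $n$ vertices and $m$ edges; loops and parallel edges are allowed. A \term{geodesic embedding} draws $G$ injectively on $\Torus$ with geodesic edges. Its preimage in $\R^2$ is a periodic straight-line plane graph, called its \term{universal cover}. The embedding is \term{essentially 3-connected} if this cover is 3-connected. In that case $G$ is connected and every face of the cover is a simple polygon.

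Two embeddings are \term{isotopic} if some continuous family of embeddings, possibly with curved edges, joins them. A \term{morph} is such a family with geodesic edges. A \term{parallel linear step} is a morph in which each vertex has constant velocity and all these velocities are scalar multiples of one vector.

\subsection{Coordinates}
\label{SS:coordinates}

Each edge consists of two opposite \term{darts} $d$ and $\rev(d)$, each running from its tail to its head. We describe a geodesic drawing by a \term{placement} $p$, which assigns a point of $\R^2$ to each vertex, and \term{translation vectors} $\tau(d)=-\tau(\rev(d))\in\Z^2$. Dart $d$ is the image of the segment that starts at $p(\tail(d))$ and has \term{displacement}
\[
  \Delta_p(d) = p(\head(d)) + \tau(d) - p(\tail(d)).
\]

Adding an integer vector to one point $p(v)$, and compensating in $\tau$, does not change the drawing. By doing so from the root of a fixed spanning tree downward, we can make $\tau$ vanish on the tree in $O(n)$ time. Every other $\tau(d)$ then equals the total displacement around the fundamental cycle of $d$, an integer vector that cannot change during an isotopy. So we may assume that isotopic embeddings have the same translation vectors. These vectors stay fixed from now on, and only placements vary.

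\subsection{Two Standard Tools}

The first tool is the toroidal version of Tutte's spring theorem, with unit weights.

\begin{theorem}[\cite{CdV,DF,GGT}]
\label{T:tutte}
Fix the translation vectors of an essentially 3-connected geodesic embedding $\Gamma$ of $G$. Up to translation, there is exactly one placement $p_*$ such that
\begin{equation}
\label{E:tutte}
  \sum_{d\in G\,:\ \tail(d)=v}\Delta_{p_*}(d)=0 \qquad\text{for every vertex $v$.}
\end{equation}
It defines an embedding with the same facial walks as $\Gamma$, in which every face is strictly convex.
\end{theorem}

We call this embedding the \term{Tutte embedding} $\Gamma_*$. We need Theorem~\ref{T:tutte} only to handle faces that are not triangles. For triangulations it is a special case of the lemmas proved below.

The second tool affects only the running time. As in~\cite{CELP}, we count exact operations on real numbers; $\omega$ may be any exponent in $(2,3]$ achieved by a matrix multiplication algorithm.

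\begin{theorem}[Nested dissection \cite{LRT,AY}]
\label{T:solve}
A nonsingular real linear system in at most $n$ unknowns, not necessarily symmetric, whose nonzero off-diagonal entries correspond to edges of a graph embedded on the torus, can be solved in $O(n^{\omega/2})$ time.
\end{theorem}

\section{Technical Overview}
\label{S:overview}

Let $\Gamma_0$ and $\Gamma_1$ be the input embeddings, and pick a \term{root} vertex $r$. One parallel linear step translates $\Gamma_0$ so that $r$ has the same position in both inputs. We take this position as the origin, and from now on \emph{every placement puts $r$ at the origin}. Because the inputs have the same translation vectors, they have the same Tutte embedding $\Gamma_*$. So it is enough to morph each input to $\Gamma_*$, and we describe the morph for $\Gamma_0$.

Let $p_0$ be the placement of $\Gamma_0$. Cut each face of $\Gamma_0$ into triangles by diagonals, and call the resulting geodesic triangulation $T$. By Euler's formula, $T$ has $3n$ edges and $2n$ triangles; in particular $m\le 3n$. Unless we say otherwise, darts and triangles belong to $T$. The algorithm is as follows.

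\begin{enumerate}
\item Find morphable weights on the darts of $T$ that hold $p_0$ in equilibrium.
\item For each edge of $G$ in turn, add a large number $M$ to the weights of its two darts, and move the vertices linearly to the new equilibrium.
\item Move all vertices horizontally to their $x$-coordinates in $p_*$, and then vertically to $p_*$.
\end{enumerate}
The terms in the first two lines are defined in the next section, and $M$ is specified in~\eqref{E:M}.

\section{Springs}
\label{S:springs}

Let $\lambda$ assign a positive weight to each dart; opposite darts may have different weights. The \term{force} on a vertex $v$ in a placement $p$ is
\[
  F_\lambda(p,v)=\sum_{\tail(d)=v}\lambda(d)\,\Delta_p(d),
\]
and $p$ is an \term{equilibrium} for $\lambda$ if the force on every vertex, including $r$, is zero. Following Erickson and Lin~\cite{EL}, we call $\lambda$ \term{morphable} if
\begin{align}
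  \sum_{\head(d)=v}\lambda(d) &= \sum_{\tail(d)=v}\lambda(d) \quad\text{for every vertex $v$, and} \tag{M1}\label{M1}\\
  \sum_d \lambda(d)\,\tau(d) &= 0. \tag{M2}\label{M2}
\end{align}
Morphable weights form a convex set. They remain morphable when we add the same positive number to both darts of an edge.

\begin{lemma}
\label{L:start}
In $O(n^2)$ time we can compute morphable weights $\lambda_0$ for which $p_0$ is an equilibrium.
\end{lemma}

\begin{proof}
In $p_0$, consecutive darts leaving a vertex $v$ form an angle less than $\pi$. So for each dart $d$ leaving $v$, the vector $-\Delta_{p_0}(d)$ is a non-negative combination of the displacements of two consecutive darts leaving $v$. Summing these linear relations over all $d$ gives positive weights $\beta$ with $F_\beta(p_0,v)=0$. Brute force does this for all vertices in $O(n^2)$ time.

The continuous-time Markov chain that traverses each dart $d$ at rate $\beta(d)$ is irreducible. Hence the solutions of its stationarity equations
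\[
  \sum_{\head(d)=v}\alpha(\tail(d))\,\beta(d) = \alpha(v)\sum_{\tail(d)=v}\beta(d)
  \qquad\text{for every vertex $v$}
\]
are the multiples of one positive vector $\alpha$. The equation at $r$ follows from the others. Dropping it and setting $\alpha(r)=1$ leaves a nonsingular system, which we solve by Theorem~\ref{T:solve}.

Let $\lambda_0(d)=\alpha(\tail(d))\,\beta(d)$. The stationarity equations are exactly~\eqref{M1}. Each force has only been rescaled, so $p_0$ is an equilibrium for $\lambda_0$. Finally, when we sum the forces over all vertices, the terms involving $p_0$ cancel by~\eqref{M1}, and what remains is~\eqref{M2}.
\end{proof}

The next lemma says that if the forces on a placement are small in some direction, then the placement is close to equilibrium in that direction.

\begin{lemma}
\label{L:spring}
Morphable weights $\lambda$ have a unique equilibrium $p^\lambda$, which depends continuously on $\lambda$ and can be computed in $O(n^{\omega/2})$ time. If every dart of $G$ has weight at least $\mu>0$, then for every placement $p$, vector $\sigma\in\R^2$, and vertex $w$,
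\begin{equation}
  \bigl|\sigma\cdot\bigl(p^\lambda(w)-p(w)\bigr)\bigr| \;\le\; \frac{n}{\mu}\sum_v \bigl|\sigma\cdot F_\lambda(p,v)\bigr|.
  \tag{$\star$}\label{E:star}
\end{equation}
\end{lemma}

\begin{proof}
For any real function $z$ on the vertices with $z(r)=0$, write
\[
  \nabla z(d)=z(\head(d))-z(\tail(d)),\qquad
  Lz(v)=\sum_{\tail(d)=v}\lambda(d)\,\nabla z(d),\qquad
  Z=\max_v|z(v)|.
\]
We claim that
\[
  \frac{\mu Z^2}{n}
  \;\le\; \frac12\sum_d\lambda(d)\,(\nabla z(d))^2
  \;=\; -\sum_v z(v)\,Lz(v)
  \;\le\; Z\sum_v|Lz(v)|.
\]
For the first inequality, apply Cauchy--Schwarz along a simple path in $G$ from $r$ to a vertex where $|z|=Z$; the path has fewer than $n$ edges, and each contributes two darts to the sum. For the equality, expand the square and use $\sum_d\lambda(d)\,z(\head(d))^2=\sum_d\lambda(d)\,z(\tail(d))^2$, which follows from~\eqref{M1}. The last inequality is immediate. Therefore
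\begin{equation}
\label{E:energy}
  Z\le\frac{n}{\mu}\sum_v|Lz(v)|.
\end{equation}

In particular, $L$ is injective on the functions that vanish at $r$. By~\eqref{M1}, it maps them to functions whose values sum to zero. Both spaces have dimension $n-1$, so $L$ is a bijection between them. The equilibrium condition reads $Lp(v)=-\sum_{\tail(d)=v}\lambda(d)\,\tau(d)$ in each coordinate, and the right sides sum to zero by~\eqref{M2}. So there is exactly one equilibrium. Dropping the redundant equation at $r$ leaves a nonsingular system, which gives continuity and, by Theorem~\ref{T:solve}, the time bound.

Finally, the function $z=\sigma\cdot(p^\lambda-p)$ satisfies $Lz(v)=-\sigma\cdot F_\lambda(p,v)$, so~\eqref{E:energy} gives~\eqref{E:star}.
\end{proof}

\section{Triangles}
\label{S:triangles}

Suppose darts $a,b,c$ bound a triangle of $T$ in counterclockwise order. In any placement $p$ their displacements sum to $\tau(a)+\tau(b)+\tau(c)=0$, so they form a triangle with signed area $\frac12\det(\Delta_p(a),\Delta_p(b))$. We call $p$ \term{positive} if all $2n$ triangles have positive signed area. The following fact is standard; compare \cite[Corollary~7.2]{Alamdari} and \cite[Lemma~5.2]{CELP}.

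\begin{lemma}
\label{L:step}
If $p$ and $q$ are positive placements and all vectors $q(v)-p(v)$ are multiples of one vector $u$, then linear interpolation from $p$ to $q$ is a parallel linear step.
\end{lemma}

\begin{proof}
Because $\det(u,u)=0$, each signed area is an affine function of time, so it stays positive. It remains to check that any positive placement is an embedding. Mapping each triangle of $T$ affinely to its new position defines a map $f\colon\Torus\to\Torus$ homotopic to the identity. Triangles that share an edge land on opposite sides of that edge. The new angles around each vertex sum to a positive multiple of $2\pi$. All the angles together sum to $2n\pi$, so each vertex receives exactly $2\pi$. Thus $f$ is a local homeomorphism of a closed surface, and hence a covering map. It has degree one, so it is a homeomorphism.
\end{proof}

The next lemma is a special case of a theorem of Gortler, Gotsman, and Thurston~\cite{GGT}. For completeness we include their counting argument, with a perturbation as in Luo, Wu, and Zhu~\cite{LWZ}.

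\begin{lemma}
\label{L:positive}
For all morphable weights $\lambda$, the equilibrium $p^\lambda$ is positive.
\end{lemma}

\begin{proof}
Morphable weights form a convex set, $p^\lambda$ is continuous in $\lambda$, and $p^{\lambda_0}=p_0$ is positive. So it suffices to show that no triangle has area zero in any $p^\lambda$.

Suppose one does. Then for some $\sigma\ne0$, the function $\eta(d)=\sigma\cdot\Delta_{p^\lambda}(d)$ vanishes on that triangle. It does not vanish everywhere, since $T$ has closed walks with displacements $(1,0)$ and $(0,1)$. Hence some triangle on which $\eta$ vanishes shares an edge with a triangle on which it does not, and $\eta$ is nonzero on both other sides of the latter. Let $v$ be an endpoint of the shared edge. Then $\eta$ is zero on two consecutive darts $a,b$ leaving $v$, and nonzero on some other dart leaving $v$. By equilibrium, $\eta$ takes both signs on the darts leaving $v$. So four darts $a,b,a',b'$ leave $v$ in this cyclic order, where $\eta(a')$ and $\eta(b')$ have opposite signs.

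The vectors $\Delta_{p_0}(a)$ and $\Delta_{p_0}(b)$ are linearly independent. Thus we can choose $\rho\in\R^2$ so that $\rho\cdot\Delta_{p_0}(a)$ has the sign of $\eta(a')$, so that $\rho\cdot\Delta_{p_0}(b)$ has the sign of $\eta(b')$, and so that $\rho\cdot\Delta_{p_0}(d)\ne0$ for every dart $d$. After shrinking $\rho$ if necessary, the function
\[
  \xi(d)=\eta(d)+\rho\cdot\Delta_{p_0}(d)
\]
is nowhere zero and has the sign of $\eta$ wherever $\eta\ne0$. Call a corner of a triangle \emph{mixed} if $\xi$ has opposite signs on the two darts leaving that corner. We count mixed corners in two ways.

The values of $\xi$ around a triangle are nonzero and sum to zero, so exactly one pair of them agree in sign. Since $\xi(\rev(d))=-\xi(d)$, each triangle has exactly one mixed corner, for a total of $2n$.

On the other hand, $\xi$ takes both signs on the darts leaving any vertex. This follows from the equilibrium of $p^\lambda$ if $\eta$ is nonzero on one of those darts, and from the equilibrium of $p_0$ otherwise. So every vertex has at least two mixed corners. Vertex $v$ has at least four, because the signs of $\xi$ alternate on $a,b,a',b'$. The total is at least $2n+2$, a contradiction.
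\end{proof}

\section{Tightening}
\label{S:tighten}

We can now analyze the algorithm of Section~\ref{S:overview}.

\begin{theorem}
\label{T:main}
Let $\Gamma_0$ and $\Gamma_1$ be isotopic essentially 3-connected geodesic embeddings on $\Torus$ of a graph with $n$ vertices and $m$ edges. A morph from $\Gamma_0$ to $\Gamma_1$ with at most $2m+5\le 6n+5$ parallel linear steps can be computed in $O(n^{1+\omega/2})$ time.
\end{theorem}

\begin{proof}
We first morph $T$ from $p_0$ to $p_*$ in $m+2$ steps. Each triangle of $T$ joins three distinct corners of a face of $\Gamma_0$, and that face is strictly convex in $p_*$ by Theorem~\ref{T:tutte}. So the smallest altitude $h$ of any triangle in $p_*$ is positive. Take $\lambda_0$ from Lemma~\ref{L:start}, and choose any number
\begin{equation}
\label{E:M}
  M>\frac{2n}{h}\sum_v\bigl\|F_{\lambda_0}(p_*,v)\bigr\|.
\end{equation}
List the edges of $G$ in any order as $e_1,\dots,e_m$. Obtain $\lambda_i$ from $\lambda_{i-1}$ by adding $M$ to both darts of $e_i$. Every $\lambda_i$ is morphable, so by Lemmas~\ref{L:spring} and~\ref{L:positive} it has a positive equilibrium $q_i=p^{\lambda_i}$. In particular $q_0=p_0$.

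\medskip\noindent\emph{Each edge costs one step.}
Let $\sigma\ne0$ be orthogonal to edge $e_i$ in placement $q_{i-1}$. This placement is an equilibrium for $\lambda_{i-1}$, so its forces under $\lambda_i$ come only from the weight added to $e_i$. Hence $\sigma\cdot F_{\lambda_i}(q_{i-1},v)=0$ for every $v$. By~\eqref{E:star}, every vector $q_i(w)-q_{i-1}(w)$ is orthogonal to $\sigma$. Lemma~\ref{L:step} now gives a parallel linear step from $q_{i-1}$ to $q_i$.

\medskip\noindent\emph{The last equilibrium is close to $p_*$.}
The weights $\lambda_m$ exceed $\lambda_0$ by $M$ on the darts of $G$ and agree with $\lambda_0$ on the diagonals. By~\eqref{E:tutte}, the added weights exert no force in $p_*$, so $F_{\lambda_m}(p_*,v)=F_{\lambda_0}(p_*,v)$ for every $v$. Applying~\eqref{E:star} with $\mu=M$ to all unit vectors $\sigma$ gives
\[
  \|q_m(w)-p_*(w)\|\le\frac{n}{M}\sum_v\bigl\|F_{\lambda_0}(p_*,v)\bigr\|<\frac h2
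  \qquad\text{for every vertex $w$.}
\]

\medskip\noindent\emph{Two more steps reach $p_*$.}
Let $U$ be the convex set of placements that put every vertex at distance less than $h/2$ from its position in $p_*$. No triangle has area zero anywhere in $U$. Otherwise its copy in $p_*$ would fit in a strip of width less than $h$, whereas the width of a triangle is its smallest altitude. Since $U$ contains the positive placement $q_m$, every placement in $U$ is positive. The placement $q$ with the $x$-coordinates of $p_*$ and the $y$-coordinates of $q_m$ lies in $U$. So Lemma~\ref{L:step} gives a horizontal step from $q_m$ to $q$ and a vertical step from $q$ to $p_*$.

\medskip
Erasing the diagonals leaves a morph from $\Gamma_0$ to $\Gamma_*$. We treat $\Gamma_1$ in the same way, using its own triangulation, and play that morph backward. Together with the initial translation, this makes $2(m+2)+1$ steps.

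Triangulating the faces and computing $\lambda_0$ take $O(n^2)$ time. Given $p_*$, a suitable $M$ takes $O(n)$ time.\footnote{No square roots are needed. Measuring forces and side lengths in the $\ell_1$ norm, and computing each altitude as twice an area divided by a side length, can only increase the right side of~\eqref{E:M}.} Each of $p_*,q_1,\dots,q_m$ takes $O(n^{\omega/2})$ time by Theorem~\ref{T:solve}. The total is $O(n^{1+\omega/2})$.
\end{proof}

\section{Conclusions and Open Questions}

One inequality drives the whole construction. When its right side is zero, \eqref{E:star} shows that tightening one edge moves all vertices in parallel. When its right side is small, it shows that tightening every edge brings the drawing near the Tutte embedding. Vertex degrees play no role, and loops and parallel edges need no separate treatment.

Our morphs share two limitations with those of Chambers et al.~\cite{CELP}. First, a large $M$ can make edges very short in the intermediate drawings, and we assume exact arithmetic. Can a morph with $O(n)$ steps keep its resolution comparable to that of its inputs? Second, we rely on essential 3-connectivity for a common target with strictly convex faces. It would be interesting to find a substitute for this target when the embeddings are less connected.

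\begin{thebibliography}{99}

\bibitem{Alamdari}
S.~Alamdari, P.~Angelini, F.~Barrera-Cruz, T.~M. Chan, G.~Da~Lozzo, G.~Di~Battista, F.~Frati, P.~Haxell, A.~Lubiw, M.~Patrignani, V.~Roselli, S.~Singla, and B.~T. Wilkinson.
How to morph planar graph drawings.
\emph{SIAM J. Comput.} 46(2):824--852, 2017.

\bibitem{AY}
N.~Alon and R.~Yuster.
Matrix sparsification and nested dissection over arbitrary fields.
\emph{J. ACM} 60(4):25, 2013.

\bibitem{Cairns}
S.~S. Cairns.
Deformations of plane rectilinear complexes.
\emph{Amer. Math. Monthly} 51(5):247--252, 1944.

\bibitem{CELP}
E.~W. Chambers, J.~Erickson, P.~Lin, and S.~Parsa.
How to morph graphs on the torus.
\emph{Proc. 32nd ACM-SIAM Symp. Discrete Algorithms}, 2759--2778, 2021. arXiv:2007.07927.

\bibitem{CdV}
Y.~Colin de Verdi\`ere.
Comment rendre g\'eod\'esique une triangulation d'une surface?
\emph{Enseign. Math.} 37:201--212, 1991.

\bibitem{DF}
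O.~Delgado-Friedrichs.
Equilibrium placement of periodic graphs and convexity of plane tilings.
\emph{Discrete Comput. Geom.} 33(1):67--81, 2005.

\bibitem{EL}
J.~Erickson and P.~Lin.
Planar and toroidal morphs made easier.
\emph{J. Graph Algorithms Appl.} 27(2):95--118, 2023. arXiv:2106.14086.

\bibitem{FG}
M.~S. Floater and C.~Gotsman.
How to morph tilings injectively.
\emph{J. Comput. Appl. Math.} 101:117--129, 1999.

\bibitem{GGT}
S.~J. Gortler, C.~Gotsman, and D.~Thurston.
Discrete one-forms on meshes and applications to 3D mesh parameterization.
\emph{Comput. Aided Geom. Design} 23(2):83--112, 2006.

\bibitem{LRT}
R.~J. Lipton, D.~J. Rose, and R.~E. Tarjan.
Generalized nested dissection.
\emph{SIAM J. Numer. Anal.} 16(2):346--358, 1979.

\bibitem{LL}
Yanwen Luo and Yuan Luo.
Morphing graphs on hyperbolic surfaces.
Preprint, 2026. arXiv:2607.21469.

\bibitem{LWZ}
Y.~Luo, T.~Wu, and X.~Zhu.
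The deformation spaces of geodesic triangulations of flat tori.
\emph{Algebr. Geom. Topol.} 24(7):3605--3620, 2024. arXiv:2107.05159.

\end{thebibliography}

\end{document}
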